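\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{ex}[thm]{Example}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\curve}{\mathcal{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\refitem}{\par\medskip\noindent}

\title{On the Constructive Inverse Problem\\ and the Residue Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a linear differential equation on a curve has a given connected Galois group if its poles are simple, its coefficients lie in the Lie algebra of the group, and its residues generate this Lie algebra and have eigenvalues in $\sqrt2\,\ZZ$. Averaging over a finite group then gives a closed formula for an equation over $C(x)$ with any prescribed linear algebraic group $G$ as Galois group, in terms of a finite Galois extension of $C(x)$. This contains the theorem of Cook, Mitschi and Singer, in which $G^0$ is a product of simple groups of type $\mathrm A_\ell$, $\mathrm C_\ell$, $\mathrm D_\ell$, $\mathrm E_6$ or $\mathrm E_7$.
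\end{abstract}

\bigskip
\noindent{\it Keywords:} Differential Galois group, inverse problem, equivariant equation, Fuchs relation.

\bigskip
\noindent{\it 2020 Mathematics Subject Classification:} 34M50 (primary), 12H05 (secondary).

\section{Introduction}

Let $C$ be an algebraically closed field of characteristic zero. Tretkoff and Tretkoff (1979) deduced from the Riemann--Hilbert correspondence that every linear algebraic group is a differential Galois group over $C(x)$ when $C$ is the complex field. Singer (1993) carried this over to arbitrary $C$ for a class of groups containing those with semisimple identity component. Mitschi and Singer (1996, 2002) gave constructions for connected groups and for solvable-by-finite groups, and Hartmann (2002, 2005) proved existence for all groups.

Cook, Mitschi and Singer (2005) found a direct construction when $G^0$ is a product of simple groups of type $\mathrm A_\ell$, $\mathrm C_\ell$, $\mathrm D_\ell$, $\mathrm E_6$ or $\mathrm E_7$. Given a finite group $H$ acting on $G^0$ and any Galois extension $K$ of $C(x)$ with group $H$, they produce an {\em equivariant} equation with group $G^0$ over $K$, and hence an equation with group $H\ltimes G^0$ over $C(x)$. Every group with identity component $G^0$ is a quotient of such a product. Their proof uses the formal theory of irregular singular points, minuscule representations, and a type by type study of Weyl groups, done by computer for $\mathrm E_6$ and $\mathrm E_7$.

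More recently, Feng and Wibmer (2022) obtained a short existence proof for all groups from the complex case and their specialization theorem. Serafini and Wibmer (2025) and Bell and Wibmer (2026) used that theorem to realize groups, and to solve embedding problems, by regular singular equations with prescribed singular points. These proofs rest on the Riemann--Hilbert correspondence and do not exhibit an equation.

In this paper we prove the theorem of Cook, Mitschi and Singer, with no restriction on $G^0$, by writing the equation down. Let $G=HG^0\subset\GL_n(C)$ with $H$ finite, and let $K$ be any Galois extension of $C(x)$ with group $H$. Take a nonconstant $y\in K$ whose conjugates ${}^hy$ form a basis of $K$ over $C(x)$, generators $X_i$ of the Lie algebra of $G$ with integer eigenvalues, and integers $a_i,b_i$ at which one explicit polynomial does not vanish. Put
\begin{equation}\label{formula}
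A=\sqrt2\,\sum_{h\in H}\sum_{i}\left(\frac{{}^hy'}{{}^hy-a_i}-\frac{{}^hy'}{{}^hy-b_i}\right)hX_ih^{-1},
\qquad U=\sum_{h\in H}{}^hy\;h^{-1}.
\end{equation}
We show in Theorem~\ref{main} that $Y'=AY$ is equivariant with Galois group $G^0$ over $K$, and that $Z=UY$ satisfies an equation over $C(x)$ with Galois group $G$. The proof is algebraic and is the same for all groups. Its main tools are the residue theorem and Chevalley's description of an algebraic subgroup as the stabilizer of a line. The local criteria of Cook, Mitschi and Singer are replaced by one global criterion, Proposition~\ref{criterion}.

Several of the ideas come from earlier work. Equivariant equations and their descent are due to Mitschi and Singer (2002) and Hartmann (2002). Mitschi and Singer (1996) already determine Galois groups by examining invariant lines. Our Lemma~\ref{line} is a variant of the Fuchs relation argument used for reducible Fuchsian systems by Bolibrukh (1995); see also Gontsov and Vyugin (2015). Two results are especially close to our criterion. Biswas, Hai and dos Santos (2021) show by a degree argument that the Galois group of a connection {\em without poles} on a trivial bundle over a projective variety is the envelope of the Lie algebra generated by its coefficients, and they use this to realize connected groups on curves. Feng (2026) solves the inverse problem for {\em difference} equations by the same two steps that we take in Section~3: an irrationality hypothesis forces invariant lines to be constant, and Chevalley's theorem then identifies the group. What we add is that the degree argument allows simple poles with suitable residues on any curve, and that such poles can be placed equivariantly by averaging logarithmic derivatives.

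The plan of the paper is the following. In Section~2 we descend from $K$ to $C(x)$. In Section~3 we prove the criterion, and in Section~4 we check that (\ref{formula}) satisfies it. Section~5 contains two examples.

\section{Descent of Equivariant Equations}

Throughout, $G\subset\GL_n(C)$ is a linear algebraic group with identity component $G^0$ and Lie algebra $\calG$. As in Cook, Mitschi and Singer (2005), the finite part of the problem is taken as given. Thus we fix a finite subgroup $H$ with $G=HG^0$, and a Galois extension $K$ of $C(x)$ whose Galois group is identified with $H$. Such data always exist: some finite subgroup meets every component of $G$ (Borel and Serre, 1964, Lemma 5.11), and every finite group is a Galois group over $C(x)$ (see Harbater, 1984). We do not assume that $H\cap G^0$ is trivial.

The derivation $'=d/dx$ extends uniquely to $K$ and commutes with $H$. For a matrix $M$ over $K$, we write ${}^hM$ for the result of applying the automorphism $h$ to its entries, while $hM$ and $Mh$ are matrix products. An element $A$ of $\calG(K)=K\otimes_C\calG$ is {\em equivariant} if ${}^hA=h^{-1}Ah$ for all $h\in H$.

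We use the following basic facts (van der Put and Singer, 2003, Sections 1.3 and 1.4). Let $k$ be a differential field with constants $C$, and let $Y$ be an invertible solution matrix of an equation $Y'=AY$ over $k$, with entries in a differential field with the same constants. Then $k(Y)$ is a Picard--Vessiot extension of $k$. The map $\sigma\mapsto Y^{-1}\sigma(Y)$ identifies $\Gal(k(Y)/k)$ with an algebraic subgroup of $\GL_n(C)$, the Galois group {\em with respect to $Y$}. Its fixed field is $k$, and it maps onto the Galois group of any Picard--Vessiot subextension.

The first lemma is an explicit form of Hilbert's Theorem 90.

\begin{lem}\label{ninety}
Let $\{{}^hy\}_{h\in H}$ be a normal basis of $K$ over $C(x)$. Then $U=\sum_h{}^hy\,h^{-1}$ is invertible, and ${}^gU=Ug$ for all $g\in H$.
\end{lem}

\begin{proof}
Reindexing the sum gives ${}^gU=\sum_h{}^{gh}y\,h^{-1}=Ug$. The matrix $({}^{gh}y)_{g,h}$ is invertible, since it consists of the conjugates of a basis of a separable extension. We can therefore solve these relations for the matrices $h^{-1}$. For $h=1$ we get $I=U\sum_gc_g\,g$ with $c_g\in K$.
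\end{proof}

The next result is a version of Proposition 6.3 of Mitschi and Singer (2002) and Proposition 3.10 of Hartmann (2002).

\begin{prop}\label{descent}
Let $A\in\calG(K)$ be equivariant. Assume that $Y'=AY$ has a Picard--Vessiot extension $E=K(Y)$ with $Y\in G^0(E)$ and with Galois group $G^0$ with respect to $Y$. Let $U\in\GL_n(K)$ satisfy ${}^hU=Uh$ for all $h\in H$, and put
\begin{equation}\label{B}
B=U'U^{-1}+UAU^{-1}.
\end{equation}
Then $B\in\gl_n(C(x))$, and $Z'=BZ$ has Galois group $G$ over $C(x)$ with respect to $Z=UY$. If $G=H\ltimes G^0$, then $C(x)(Z)=E$ and $G$ acts on $K$ through its projection to $H$.
\end{prop}

\begin{proof}
Both terms of $B$ are fixed by $H$, so they have entries in $C(x)$, and clearly $Z'=BZ$. No $h\ne1$ fixes $U$, so $K=C(x)(U)$. Hence $E=C(x)(U,Z)$ is a Picard--Vessiot extension of $C(x)$, for the matrix $\mathrm{diag}(U'U^{-1},B)$, and $K$ and $C(x)(Z)$ are Picard--Vessiot subextensions. The Galois group of $Z'=BZ$ is thus the image of the homomorphism $\phi(\sigma)=Z^{-1}\sigma(Z)$ from $\Gal(E/C(x))$ to $\GL_n(C)$.

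If $\sigma$ restricts to $h$ on $K$, then
\[
\phi(\sigma)=Y^{-1}h\,\sigma(Y)\in hG^0,
\]
because $Y$ and $\sigma(Y)$ lie in $G^0(E)$ and $h$ normalizes $G^0$. Every $h\in H$ occurs, and the $\sigma$ with $h=1$ give all of $G^0$. So the image of $\phi$ is $G$.

If $G=H\ltimes G^0$, the same formula shows that $h$ is the projection of $\phi(\sigma)$. In particular, any $\sigma$ fixing $Z$ fixes $K$ and is trivial, so $C(x)(Z)=E$.
\end{proof}

\section{The Residue Theorem and its Differential Consequences}

Let $\curve$ be the nonsingular projective curve with function field $K$. We call $M\in\gl_N(K)$ {\em logarithmic} if the form $M\,dx$ has at most simple poles on $\curve$. This means that at every $p\in\curve$, including ramification points and points above $\infty$, we have
\[
M\,dx=\Bigl(\frac{R_p}{t}+\mbox{terms regular at }p\Bigr)dt
\]
in a local parameter $t$. The matrices $R_p\in\gl_N(C)$ are the {\em residues} of $M$. The residue theorem states that, for any $c\in K$, the residues of $c\,dx$ at the points of $\curve$ add up to zero (Serre, 1988, Chapter II).

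\begin{lem}\label{line}
Let $M\in\gl_N(K)$ be logarithmic, with all eigenvalues of its residues in $\sqrt2\,\ZZ$. Let $v\in K^N$ have one coordinate equal to $1$. If $fv$ is a solution of $w'=Mw$ for some $f\neq0$ in a differential field extension of $K$, then $v\in C^N$.
\end{lem}

\begin{proof}
With $c=f'/f$ we have $v'+cv=Mv$, and the coordinate equal to $1$ shows that $c\in K$. At a point $p$ with local parameter $t$, write $v=t^{-m_p}u$ with $u$ regular at $p$ and $u(p)\neq0$. Then $m_p\ge0$, again because of that coordinate, and $m_p=0$ for almost all $p$. The equation becomes
\[
t\frac{du}{dt}+\Bigl(tc\frac{dx}{dt}-m_p\Bigr)u=t\frac{dx}{dt}Mu .
\]
The first term and the right side are regular at $p$, and some coordinate of $u$ is a unit. Hence $tc\,dx/dt$ is regular at $p$, and its value there is the residue $r_p$ of $c\,dx$. Evaluating at $p$ gives
\[
(r_p-m_p)\,u(p)=R_p\,u(p),
\]
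so $r_p-m_p\in\sqrt2\,\ZZ$. Since $\sum_pr_p=0$, the integer $\sum_pm_p$ lies in $\sqrt2\,\ZZ$ and is therefore zero. Thus every $m_p$ vanishes. The coordinates of $v$ have no poles on $\curve$, so they are constant.
\end{proof}

To pass from lines to groups we need two standard facts about rational representations $\rho:\GL_n\to\GL_N$.

The first is Chevalley's theorem (Borel, 1991, Theorem 5.1). {\em For every algebraic subgroup $\Gamma\subset\GL_n$ there are a representation $\rho$ and a nonzero $v\in C^N$ such that $\Gamma$ is the stabilizer of the line $Cv$ under $\rho$, and the Lie algebra of $\Gamma$ is its stabilizer under $d\rho$.} We call $(\rho,v)$ a Chevalley pair for $\Gamma$.

The second is that {\em the eigenvalues of $d\rho(R)$ are integer combinations of those of $R$}, for any $R\in\gl_n(C)$. Indeed, $d\rho$ preserves Jordan decompositions ({\it loc.\ cit.}, Theorem 4.4), so we may assume that $R$ is diagonal. The claim then holds because the weights of the diagonal torus are Laurent monomials in the diagonal entries.

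\begin{prop}\label{criterion}
Let $A\in\calG(K)$ and assume that
\begin{enumerate}
\item $A$ is logarithmic,
\item all eigenvalues of the residues of $A$ lie in $\sqrt2\,\ZZ$,
\item the residues of $A$ generate the Lie algebra $\calG$.
\end{enumerate}
Then $Y'=AY$ has a Picard--Vessiot extension $E=K(Y)$ with $Y\in G^0(E)$ and with Galois group $G^0$ with respect to $Y$.
\end{prop}

\begin{proof}
Choose a point $p_0$ where $x$ and $A$ are regular and $t=x-x(p_0)$ is a local parameter, and so embed $K$ in $C((t))$. Let $Y\in\GL_n(C[[t]])$ be the solution with $Y(0)=I$. Put $E=K(Y)$, and let $\Gamma$ be the Galois group with respect to $Y$. For any $\rho$ and any $v\in C^N$, the chain rule shows that $w=\rho(Y)v$ is the unique solution in $C[[t]]^N$ of
\begin{equation}\label{ivp}
w'=d\rho(A)w,\qquad w(0)=v .
\end{equation}

First let $(\rho,v)$ be a Chevalley pair for $G^0$. Then $d\rho(A)v=cv$ with $c\in C[[t]]$. If $f\in C[[t]]$ satisfies $f'=cf$ and $f(0)=1$, then $fv$ solves (\ref{ivp}), so $\rho(Y)v=fv$. Therefore $Y\in G^0(E)$, and it follows that $\Gamma\subset G^0$.

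Now let $(\rho,v)$ be a Chevalley pair for $\Gamma$. Each $\gamma\in\Gamma$ sends $w=\rho(Y)v$ to $\rho(Y)\rho(\gamma)v$, which is a scalar multiple of $w$. So if $f$ is a nonzero coordinate of $w$, then $w/f$ is fixed by $\Gamma$ and lies in $K^N$. The matrix $d\rho(A)$ is logarithmic. Its residues are the $d\rho(R_p)$, where the $R_p$ are the residues of $A$, and so they have eigenvalues in $\sqrt2\,\ZZ$. By Lemma~\ref{line}, the vector $w/f$ is constant, and since $w(0)=v$ it is proportional to $v$. Equation (\ref{ivp}) now gives $d\rho(A)v=(f'/f)v$, so $d\rho(A)v\in Kv$. Taking residues, we get $d\rho(R_p)v\in Cv$ for all $p$. The Lie algebra of $\Gamma$ thus contains every $R_p$, and hence contains $\calG$. As $G^0$ is connected, $\Gamma=G^0$.
\end{proof}

\section{Equivariant Equations for Arbitrary $\boldsymbol{G^0}$}

It remains to choose the $X_i$ and the $a_i,b_i$ in (\ref{formula}). If $G^0$ is semisimple, we take for the $X_i$ the root vectors of the simple roots and of their negatives, which are nilpotent and generate $\calG$. The first lemma is needed only for other groups.

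\begin{lem}\label{gens}
$\calG$ is spanned by matrices with integer eigenvalues.
\end{lem}

\begin{proof}
Every element of $\calG$ is the sum of a nilpotent element of $\calG$ and an element $X$ tangent to a torus $T\subset G$ (Borel, 1991, 4.4 and 11.8). The nilpotent part has all eigenvalues zero. In a basis diagonalizing $T$, the Lie algebra of $T$ is defined inside the diagonal matrices by linear equations with integer coefficients. Let $\mu_1,\ldots,\mu_k$ be a $\ZZ$-basis of the additive group generated by the eigenvalues of $X$, and write $X=\sum_j\mu_jD_j$ with $D_j$ diagonal and integral. The $\mu_j$ are linearly independent over $\ZZ$, so each $D_j$ satisfies the same equations and lies in $\calG$.
\end{proof}

Fix a nonconstant $y\in K$ whose conjugates form a normal basis. (If $H$ is trivial take $y=x$. Otherwise any generator of a normal basis is nonconstant.) The second lemma keeps apart the poles of the different terms in (\ref{formula}).

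\begin{lem}\label{apart}
For every $r$ one can find a set $S$ of $r$ integers such that, at each point of $\curve$, at most one of the functions ${}^hy$, $h\in H$, takes a value in $S$.
\end{lem}

\begin{proof}
Since $K$ has transcendence degree one, for each $h\neq1$ there is an irreducible polynomial $P_h\in C[T_1,T_2]$ with $P_h(y,{}^hy)=0$. As ${}^hy\ne y$, it is not divisible by $T_1-T_2$, so $P_h(T_1,T_1)\ne0$. Hence the polynomial
\[
\prod_{1\le i<j\le r}(T_i-T_j)\;\prod_{h\ne1}\;\prod_{1\le i,j\le r}P_h(T_i,T_j)
\]
is nonzero. Let $S$ consist of the coordinates of an integer point where it does not vanish. For $g\in H$ and $h\neq1$ we have $P_h({}^gy,{}^{gh}y)=0$, while $P_h$ has no zero in $S\times S$. So ${}^gy$ and ${}^{gh}y$ cannot both take values in $S$ at the same point.
\end{proof}

\begin{thm}\label{main}
Let $G\subset\GL_n(C)$ be any linear algebraic group, $H$ a finite subgroup with $G=HG^0$, and $K$ any Galois extension of $C(x)$ with group $H$. Let $X_1,\ldots,X_s$ be generators of the Lie algebra $\calG$ with integer eigenvalues. Let $y$ be as above, and let $S=\{a_1,b_1,\ldots,a_s,b_s\}$ be given by Lemma~\ref{apart} with $r=2s$. Define $A$, $U$ and $B$ by {\rm(\ref{formula})} and {\rm(\ref{B})}. Then
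\begin{enumerate}
\item $A\in\calG(K)$ is equivariant, and $Y'=AY$ has Galois group $G^0$ over $K$;
\item $B\in\gl_n(C(x))$, and $Z'=BZ$ has Galois group $G$ over $C(x)$;
\item if $G=H\ltimes G^0$, the Picard--Vessiot extension of $Z'=BZ$ contains $K$, and $G$ acts on $K$ through the given action of $H$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $u_i=(y-a_i)/(y-b_i)$, so that
\[
A=\sqrt2\,\sum_{h,i}\frac{{}^hu_i'}{{}^hu_i}\;hX_ih^{-1}\in\calG(K).
\]
Applying $g\in H$ replaces ${}^hu_i$ by ${}^{gh}u_i$, and reindexing gives ${}^gA=g^{-1}Ag$.

For nonzero $u\in K$, the form $du/u$ has at most a simple pole at any point $p$, with residue $\ord_p(u)$. So $A$ is logarithmic, with residues
\[
R_p=\sqrt2\,\sum_{h,i}\ord_p({}^hu_i)\;hX_ih^{-1}.
\]
Now $\ord_p({}^hu_i)\ne0$ exactly when ${}^hy$ takes the value $a_i$ or $b_i$ at $p$; note that ${}^hu_i$ has the value $1$ at a pole of ${}^hy$. By the choice of $S$, this happens for at most one pair $(h,i)$. Therefore $R_p$ has its eigenvalues in $\sqrt2\,\ZZ$. Finally, the nonconstant function $y$ takes the value $a_i$ at some point of $\curve$, and the residue there is a nonzero multiple of $X_i$. So the residues generate $\calG$.

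Proposition~\ref{criterion} now gives the first statement. The other two follow from Lemma~\ref{ninety} and Proposition~\ref{descent}.
\end{proof}

\begin{remarks}
1. If the $X_i$ are nilpotent, the factor $\sqrt2$ can be absorbed into them. In general it cannot be dropped: for $G=\GL_1$, $H=1$, $s=1$ and $X_1=1$, the equation would have the rational solution $u_1$.

2. Over $K$, the equation $Z'=BZ$ is equivalent to one with only simple poles. Since regular singularity can be tested after a finite extension, $Z'=BZ$ is regular singular. This gives a constructive proof of Corollary 1.2 of Serafini and Wibmer (2025), though without the control of the singular points in their main theorem.
\end{remarks}

\section{Explicit Equations for Semisimple Groups and for a Finite Extension of $\boldsymbol{\SL_2}$}

In particular cases one can apply Propositions~\ref{descent} and~\ref{criterion} directly.

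\begin{ex}
Let $G$ be connected and semisimple of rank $\ell$, of any type, and let $e_j,f_j$ be root vectors for the simple roots and their negatives. The matrix
\[
A=\sum_{j=1}^{\ell}\Bigl(\frac{e_j}{x^2-j^2}+\frac{f_j}{x^2+j^2}\Bigr)
\]
is logarithmic on the projective line, and $A\,dx$ is regular at $\infty$. The residues at the poles are nonzero multiples of the $e_j$ and $f_j$, so they are nilpotent and generate $\calG$. Hence $Y'=AY$ has Galois group $G$ over $C(x)$.
\end{ex}

\begin{ex}
Let $G=\{g\in\GL_2\mid\det g=\pm1\}$. This is isomorphic to the group $\ZZ/2\ZZ\ltimes\SL_2$ treated in Section~2 of Cook, Mitschi and Singer (2005). Let $K=C(z)$ with $z^2=x$, and let $H=\{1,h\}$, where ${}^hz=-z$ and
\[
h=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Put
\[
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
f=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
U=\begin{pmatrix}1&1\\z&-z\end{pmatrix}.
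\]
Then ${}^hU=Uh$, and conjugation by $h$ exchanges $e$ and $f$. The matrix $A$ defined by
\[
A\,dx=\frac{2e\,dz}{(z-1)(z-2)}-\frac{2f\,dz}{(z+1)(z+2)}
\]
is equivariant and logarithmic, and its nonzero residues are $\pm2e$ and $\pm2f$. Computing (\ref{B}), we find that
\[
Z'=\left[\frac{1}{(x-1)(x-4)}\begin{pmatrix}3&-(x+2)/x\\x+2&-3\end{pmatrix}
+\frac1{2x}\begin{pmatrix}0&0\\0&1\end{pmatrix}\right]Z
\]
has Galois group $G$ over $C(x)$.
\end{ex}

\vspace{.3in}
\centerline{{\bf REFERENCES}}

\refitem Bell, J., Wibmer, M. (2026). A Gasch\"utz Lemma for linear algebraic groups with applications to the Riemann--Hilbert correspondence. arXiv:2610.38919.

\refitem Biswas, I., Hai, P. H., dos Santos, J. P. (2021). Connections on trivial vector bundles over projective schemes. arXiv:2106.08547.

\refitem Bolibrukh, A. A. (1995). The 21st Hilbert problem for linear Fuchsian systems. {\em Proc. Steklov Inst. Math.}, 206.

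\refitem Borel, A. (1991). {\em Linear Algebraic Groups}, 2nd edition. Springer, New York.

\refitem Borel, A., Serre, J.-P. (1964). Th\'eor\`emes de finitude en cohomologie galoisienne. {\em Comment. Math. Helv.}, 39:111--164.

\refitem Cook, W. J., Mitschi, C., Singer, M. F. (2005). On the constructive inverse problem in differential Galois theory. {\em Comm. Algebra}, 33:3639--3665. arXiv:math/0403378.

\refitem Feng, R. (2026). Inverse problem in difference Galois theory. arXiv:2611.11397.

\refitem Feng, R., Wibmer, M. (2022). Differential Galois groups, specializations and Matzat's conjecture. arXiv:2209.01581.

\refitem Gontsov, R. R., Vyugin, I. V. (2015). Solvability of linear differential systems with small exponents in the Liouvillian sense. {\em Arnold Math. J.}, 1:445--471.

\refitem Harbater, D. (1984). Mock covers and Galois extensions. {\em J. Algebra}, 91:281--293.

\refitem Hartmann, J. (2002). {\em On the Inverse Problem in Differential Galois Theory}. Thesis, University of Heidelberg.

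\refitem Hartmann, J. (2005). On the inverse problem in differential Galois theory. {\em J. Reine Angew. Math.}, 586:21--44.

\refitem Mitschi, C., Singer, M. F. (1996). Connected linear groups as differential Galois groups. {\em J. Algebra}, 184:333--361.

\refitem Mitschi, C., Singer, M. F. (2002). Solvable-by-finite groups as differential Galois groups. {\em Ann. Fac. Sci. Toulouse}, 11(3):403--423.

\refitem van der Put, M., Singer, M. F. (2003). {\em Galois Theory of Linear Differential Equations}. Springer, Heidelberg.

\refitem Serafini, T., Wibmer, M. (2025). The regular singular inverse problem in differential Galois theory. arXiv:2501.07993.

\refitem Serre, J.-P. (1988). {\em Algebraic Groups and Class Fields}. Springer, New York.

\refitem Singer, M. F. (1993). Moduli of linear differential equations on the Riemann sphere with fixed Galois groups. {\em Pacific J. Math.}, 160(2):343--395.

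\refitem Tretkoff, C., Tretkoff, M. (1979). Solution of the inverse problem of differential Galois theory in the classical case. {\em Amer. J. Math.}, 101:1327--1332.

\end{document}
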